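\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cls}[1]{\langle #1\rangle}
\newcommand{\LT}{\mathsf{lt}}
\newcommand{\LE}{\mathsf{le}}
\newcommand{\hollow}{\mathsf{hollow}}
\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{On Minimizing Wheeler NFA in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

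\begin{document}
\maketitle

\begin{abstract}
Wheeler automata, deterministic or not, can be stored compactly and
searched as efficiently as strings. It is therefore natural to index a
language with the smallest Wheeler automaton that accepts it. Among
deterministic automata, this optimum can be built in near-linear
output-sensitive time (Becker et al., ESA 2026). Among nondeterministic
ones, the best known guarantee has been a $2$-approximation of the number
of states (Alanko et al., SODA 2020), and the complexity of the exact
problem has remained open.

We settle this question. From any Wheeler automaton with $n$ states,
cyclic or not and over any alphabet, we compute an equivalent Wheeler NFA
with the minimum number of states in $n^{2+o(1)}$ time. The proof shows
that the language forces two sorted lists of events on every Wheeler NFA,
and that an optimal way of interleaving them is given by a minimum cut.
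We also prove that minimizing the number of \emph{transitions} of a
Wheeler NFA is NP-complete, already for finite languages.
\end{abstract}

\section{Introduction}

Minimization is easy for deterministic finite automata and notoriously
difficult for nondeterministic ones. Finding a smallest NFA is
PSPACE-hard even when the language is given by a DFA~\cite{JR93}. It
remains NP-hard for classes of automata that make at most one
nondeterministic choice in a run~\cite{BM12}.

\emph{Wheeler automata}~\cite{GMS17} are restricted in a different way.
They may be highly nondeterministic, but their states must admit a total
order that is compatible with the co-lexicographic order of the strings
reaching them. This order extends the Burrows--Wheeler transform to the
automaton and turns it into a compact index for pattern matching. The
languages accepted by such automata are called \emph{Wheeler languages},
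and they include all finite languages.

Since the index does not require determinism, one would like to take
advantage of nondeterminism to make it smaller. Alanko et
al.~\cite[Section~1]{ADPP20} asked whether the Wheeler automaton with the
fewest states for a given language can be built efficiently. For Wheeler
DFA (WDFA) this is now well understood. We study the question for Wheeler
NFA (WNFA).

\begin{problem}\label{prob:main}
Given a Wheeler automaton accepting a language $\LL$, find a WNFA for
$\LL$ with the minimum number of states.
\end{problem}

There are reasons to expect Problem~\ref{prob:main} to be hard, beyond
the hardness of NFA minimization. Even deciding whether a given NFA
admits a Wheeler order is NP-complete~\cite{GT19}, already for acyclic
automata of out-degree three~\cite{Has26}.

\paragraph*{State of the Art.}
A WDFA can be minimized among WDFA in linear time~\cite{ACP22}. Becker,
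Cenzato, Prezza, and Puttini~\cite{BCPP26} build the minimum WDFA of a
Wheeler language from its minimum DFA in $O(m\log m)$ time, where $m$ is
the number of transitions of the output.

Alanko et al.~\cite{ADPP20} proved that a WNFA with $N$ states has an
equivalent WDFA with fewer than $2N$ states. They concluded that the
minimum WDFA is a $2$-approximation for Problem~\ref{prob:main}. Bille et
al.~\cite{BGPT26} recently accelerated this determinization. The factor
$2$ cannot be improved by any method with deterministic
output.\footnote{Take the strings $x_ja_1\cdots a_dy_i$ with
$2\le j\le 2k$, $1\le i\le k$, and $|j-2i|\le1$, where
$x_2\prec\dots\prec x_{2k}$. For each letter $a_h$, a DFA needs $2k-1$
states entered by $a_h$, while a WNFA needs only one for each $i$. The
ratio tends to $2$ as $d$ and $k$ grow.}

Other methods shrink a given automaton by merging states. These include
tunneling~\cite{AGNS19}, partition refinement~\cite{BCC23}, and
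Cotumaccio's Wheeler bisimulations~\cite{Cot26}. The last of these yields,
in linear time, the smallest automaton that is Wheeler-bisimilar to the
input; bisimilarity is a stronger requirement than accepting the same
language. To our knowledge, neither a ratio better than $2$ nor a
hardness result was known for Problem~\ref{prob:main}.

\paragraph*{Our Contributions and Techniques.}
Our main result is an exact polynomial-time algorithm.

\begin{theorem}\label{thm:main}
Given a WDFA with $n$ states, an equivalent WNFA with the minimum number
of states can be computed, together with a Wheeler order, in
deterministic $n^{2+o(1)}$ time.
\end{theorem}

Known conversions extend the theorem to other inputs.

\begin{corollary}\label{cor:inputs}
A minimum WNFA for a Wheeler language $\LL$ can be computed
\begin{enumerate}[label=(\roman*),nosep]
\item in $n^{2+o(1)}$ time from any $n$-state WNFA for $\LL$, even if no
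Wheeler order is provided;
\item in $N^{2+o(1)}$ time from the minimum DFA for $\LL$, where $N$ is
the number of states of the output.
\end{enumerate}
\end{corollary}

The other natural measure of size behaves differently.

\begin{theorem}\label{thm:hard}
Given a WDFA and an integer $K$, it is NP-complete to decide whether some
equivalent WNFA has at most $K$ transitions. This holds already for
finite languages. The alphabet is part of the input.
\end{theorem}

The closest earlier hardness result that we know concerns the optimal
choice of tunnels in a given Burrows--Wheeler transform~\cite{BD19}.
Theorem~\ref{thm:hard} optimizes over all equivalent WNFA.

\paragraph*{Intuitive Description of our Results.}
Our approach shares an idea with the algorithm of Becker et
al.~\cite{BCPP26}, which builds on the characterization of minimum WDFA
in~\cite{ADPP20}: in a sorted automaton, it suffices to compare
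\emph{neighbors}. They use this in two ways. First, consecutive sources
of a letter have equal or adjacent targets, which tells them where a
transition must go. Second, strings that reach inequivalent neighbors
must be separated by \emph{every} WDFA for the language, which shows that
each state they create is necessary.

Our lower bound resembles the second argument, but has a direction. In a WNFA, a string reaches an
interval of states, and both ends of this interval move to the right as
the string grows in co-lexicographic order. Consider two neighbors $i-1$
and $i$ of a WDFA $\D$ for the language. If $i$ accepts a suffix that
$i-1$ rejects, then the right end must advance between them. We call this
an \emph{opening}. If $i-1$ accepts a suffix that $i$ rejects, then the
left end must advance. We call this a \emph{closing}. The first argument
shows that openings propagate backwards along transitions, and so do
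closings.

The openings form a sorted list, the closings form another, and both are
imposed by the language. What a WNFA can choose is how to interleave the
two lists along its own states. It saves one state whenever an opening
and a closing use the same gap between consecutive states. A WDFA can
pair an opening only with a closing that occurs between the same two
neighbors. A WNFA can also pair it with a later closing, as in
Figure~\ref{fig:example}.

Not every interleaving comes from an automaton, and the choices made for
different letters interact, possibly along cycles. The core of the paper
is an exact description of the feasible interleavings by five conditions.
Each condition either fixes a comparison, or has the form ``if this
closing precedes that opening, then this other closing precedes that
other opening''. The number of shared gaps is a linear function of these
comparisons. Optimizing a linear function under implications is a minimum
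cut problem~\cite{Pic76}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,auto,font=\small,
  st/.style={circle,draw,inner sep=2.5pt}]
\node[st] (1) at (0,0) {1};
\node[st] (2) at (1.5,1.1) {2};
\node[st] (3) at (1.5,0) {3};
\node[st] (4) at (1.5,-1.1) {4};
\node[st,double] (5) at (3,1.1) {5};
\node[st,double] (6) at (3,0) {6};
\node[st] (7) at (3,-1.1) {7};
\node[st,double] (8) at (4.5,-0.55) {8};
\path (1) edge node {$a$} (2) edge node {$b$} (3) edge node[swap] {$c$} (4)
 (2) edge node {$d$} (5) (3) edge node {$d$} (6) (4) edge node {$d$} (7)
 (6) edge node {$e$} (8) (7) edge node[swap] {$e$} (8);
\begin{scope}[xshift=7cm]
\node[st] (n1) at (0,0) {1};
\node[st] (n2) at (1.5,1.1) {2};
\node[st] (n3) at (1.5,0) {3};
\node[st] (n4) at (1.5,-1.1) {4};
\node[st,double] (n5) at (3.2,0.7) {5};
\node[st] (n6) at (3.2,-0.7) {6};
\node[st,double] (n7) at (4.7,-0.7) {7};
\path (n1) edge node {$a$} (n2) edge node {$b$} (n3)
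 edge node[swap] {$c$} (n4)
 (n2) edge node {$d$} (n5) (n3) edge node {$d$} (n5)
 (n3) edge node[swap] {$d$} (n6) (n4) edge node[swap] {$d$} (n6)
 (n6) edge node {$e$} (n7);
\end{scope}
\end{tikzpicture}
\caption{The minimum WDFA (left) and a minimum WNFA (right) for
$\{ad,bd,bde,cde\}$. On the left, the suffix $e$ is gained between states
$5$ and $6$ (an opening), and the empty suffix is lost between $6$ and
$7$ (a closing). On the right, both events use the gap between $5$ and
$6$. The saving disappears if we add a letter $b'$, with
$b\prec b'\prec c$, that behaves like $b$. The states reached by $b$ and
$b'$ would both need the same two $d$-successors, and these transitions
would cross.}
\label{fig:example}
\end{figure}

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. The alphabet $\Sigma$ has
a fixed total order $\prec$. We extend it \emph{co-lexicographically} to
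$\Sigma^*$: two strings are compared by comparing their reversals in
dictionary order. Languages are nonempty, and $\Pref(\LL)$ is the set of
prefixes of strings in $\LL$. A string $\gamma$ is a \emph{continuation}
of $\alpha$ if $\alpha\gamma\in\LL$.

\begin{definition}[Wheeler NFA~\cite{GMS17,ADPP20}]
A \emph{WNFA} is an NFA whose states can be numbered $1,\dots,N$ (the
\emph{Wheeler order}) as follows. State $1$ is the initial state and is
the only state without incoming transitions. Any two transitions
$(x,a,y)$ and $(x',a',y')$ satisfy:
\begin{enumerate}[label=W\arabic*.,nosep]
\item if $a\prec a'$, then $y<y'$;
\item if $a=a'$ and $x<x'$, then $y\le y'$.
\end{enumerate}
A \emph{WDFA} is a deterministic WNFA; its transition function may be
partial.
\end{definition}

This is the original definition, also used
in~\cite{BCPP26}.\footnote{Some papers, including~\cite{BGPT26,Cot26},
weaken W1 to $y\le y'$. We do not treat minimization in that variant.}
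By W1, all transitions entering a state carry the same letter, the
\emph{label} of the state. State $1$ gets a special label $\#$, which we
also regard as the last letter of the empty string $\epsilon$. An
automaton is \emph{trimmed} if every state lies on a path from the
initial state to a final state. Trimming a WNFA leaves a WNFA.

For a WNFA $\A$, let $\A(\alpha)$ be the set of states reached by
$\alpha$. When this set is nonempty, $\ell(\alpha)$ and $r(\alpha)$
denote its minimum and maximum. Parts (a) and (b) of the next lemma are
known~\cite{GMS17,ADPP20}; we include their short proofs.

\begin{lemma}\label{lem:basic}
Let $\A$ be a WNFA for $\LL$, and let $\alpha\prec\beta$ be in
$\Pref(\LL)$.
\begin{enumerate}[label=(\alph*),nosep]
\item For every string $\gamma$, the set $\A(\gamma)$ is an interval.
\item $\ell(\alpha)\le\ell(\beta)$ and $r(\alpha)\le r(\beta)$. If the
last letters of $\alpha$ and $\beta$ differ, then $r(\alpha)<\ell(\beta)$.
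\item If $\beta$ has a continuation that $\alpha$ lacks, then
$r(\alpha)<r(\beta)$. If $\alpha$ has a continuation that $\beta$ lacks,
then $\ell(\alpha)<\ell(\beta)$.
\item Let $y<y'$ have label $a$, and let $x$ be the largest predecessor
of $y$. If $y,y'\in\A(\gamma a)$, then $x\in\A(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use W2 in the following form: if $y<y'$ have the same label, then no
predecessor of $y$ exceeds a predecessor of $y'$.

(a) We use induction on the length. Let $y<y'<y''$ with
$y,y''\in\A(\gamma a)$. Then $y'$ has label $a$ by W1. Any predecessor of
$y'$ lies between two states of $\A(\gamma)$, and hence belongs to it.

(b) If the last letters differ, use W1, or $\A(\epsilon)=\{1\}$.
Otherwise write $\alpha=\alpha'a$ and $\beta=\beta'a$, and use induction.
Let $x\in\A(\beta')$ be a predecessor of $\ell(\beta)$, so that
$x\ge\ell(\alpha')$. If $x\le r(\alpha')$, then $x\in\A(\alpha')$ and
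$\ell(\beta)\in\A(\alpha)$. If $x>r(\alpha')$, then
$r(\alpha)\le\ell(\beta)$ by W2. In both cases
$\ell(\alpha)\le\ell(\beta)$. The argument for $r$ is symmetric.

(c) In the first case $\A(\beta)\not\subseteq\A(\alpha)$, so the claim
follows from (a) and (b). The second case is symmetric.

(d) The interval $\A(\gamma)$ contains a predecessor of $y$, which is at
most $x$, and a predecessor of $y'$, which is at least $x$.
\end{proof}

By (a) and (b), a state reached by two strings of $\Pref(\LL)$ is reached
by all strings of $\Pref(\LL)$ between them.

\section{Formal Description of the Algorithm}\label{sec:algorithm}

Let $\D=([n],\Sigma,\delta,1,F)$ be the input WDFA, with $m$ transitions
and language $\LL$. We may assume that it is trimmed and numbered in
Wheeler order, since a WDFA can be sorted in linear time~\cite{ADPP20}.
It need not be minimum. For $\alpha\in\Pref(\LL)$, let $\cls\alpha$ be
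the state of $\D$ reached by $\alpha$. By Lemma~\ref{lem:basic}(b),
$\cls\alpha<\cls\beta$ implies $\alpha\prec\beta$. Let $\LL_i$ be the
language accepted from state $i$. Algorithm~\ref{alg:main} lists the
steps described in this section, and Table~\ref{tab:symbols} collects the
notation.

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{10.3cm}|}
\hline
$\cls\alpha$ & State of the input $\D$ reached by $\alpha$.\\\hline
$O$, $C$ & Openings and closings of $\D$; $\bar O=O\cup\{n+1\}$ and
$\bar C=C\cup\{0\}$.\\\hline
$\varphi(i)$, $\psi(i)$ & Smallest and largest predecessor of $i$ in
$\D$.\\\hline
$\pre(J)$ & States of $\D$ with a transition into $J$.\\\hline
$s,\hat s,t,\hat t$ & A layout: positions in the output assigned to
openings ($s,\hat s$) and closings ($t,\hat t$).\\\hline
$\rng([o,c])$ & The interval $[s(o),t(c)]$ of output states.\\\hline
$J(x)=[\op(x),\cl(x)]$ & The interval of states of $\D$ associated with
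output state $x$.\\\hline
$\lo(y)$, $\hi(y)$ & Bounds on the predecessors of output state
$y$.\\\hline
\end{tabular}
\caption{Notation for Algorithm~\ref{alg:main} and its analysis.}
\label{tab:symbols}
\end{table}

\paragraph*{Openings and closings.}
A \emph{block} is the set of all states of $\D$ with a given label.
Blocks are intervals, and the first block is $[1,1]$. A state $i$ is
\begin{itemize}[nosep]
\item an \emph{opening} if it is first in its block or
$\LL_i\not\subseteq\LL_{i-1}$;
\item a \emph{closing} if it is last in its block or
$\LL_i\not\subseteq\LL_{i+1}$.
\end{itemize}
Let $O$ and $C$ be the sets of openings and closings, and put
$\bar O=O\cup\{n+1\}$ and $\bar C=C\cup\{0\}$. A pair $(c,c+1)$ is a
\emph{wall} if $c=0$ or $c$ is last in its block.

A \emph{span} is a nonempty interval $[o,c]$ inside one block, with
$o\in O$ and $c\in C$. The \emph{components} of a set $X\subseteq[n]$ are
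the maximal intervals that are contained in $X$ and lie inside one block.
Let $\pre(J)$ be the set of states with a transition into $J$. If $B$ is
the block with label $a\ne\#$, we call the components of $\pre(B)$ the
\emph{$a$-runs}.

For $i\ne1$, let $\varphi(i)$ and $\psi(i)$ be the smallest and the
largest predecessor of $i$. By W2 and determinism, $\psi(i)<\varphi(j)$
whenever $i<j$ lie in the same block. Hence, for every span
$[o,c]\subseteq B$,
\begin{equation}\label{eq:pre}
\pre([o,c])=\pre(B)\cap[\varphi(o),\psi(c)].
\end{equation}

\begin{lemma}\label{lem:spans}
Every component of $F$ is a span. For every span $J\ne[1,1]$, every
component of $\pre(J)$ is a span. In particular, $\varphi$ maps
$O\setminus\{1\}$ into $O$, and $\psi$ maps $C\setminus\{1\}$ into $C$.
\end{lemma}

\begin{proof}
We first recall the observation on neighbors
from~\cite[Section~3]{BCPP26}. If $i-1$ and $i$ both have
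$a$-transitions, then
\begin{equation}\label{eq:adjacent}
\delta(i,a)-\delta(i-1,a)\in\{0,1\}.
\end{equation}
Indeed, a state strictly between the two targets would need a predecessor
strictly between $i-1$ and $i$.

Let $i$ be the left end of a component. We show that $i$ is an opening;
right ends are symmetric. We may assume that $i-1$ is in the block of
$i$. For a component of $F$, we have
$\epsilon\in\LL_i\setminus\LL_{i-1}$. For a component of $\pre(J)$, let
$J=[o,c]$ have label $a$, and suppose that $\LL_i\subseteq\LL_{i-1}$.
Since $\D$ is trimmed, $i-1$ has an $a$-transition. Its target is outside
$J$, by maximality of the component. By~\eqref{eq:adjacent},
$\delta(i,a)=o$ and $\delta(i-1,a)=o-1$. Then $o-1$ has label $a$ and
$\LL_o\subseteq\LL_{o-1}$, contradicting $o\in O$.
\end{proof}

\paragraph*{Layouts.}
A layout places the openings and closings along the states $1,\dots,N$ of
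a prospective WNFA. The intended meaning for an opening $o$ is the
following. Strings with $\cls\alpha<o$ reach only states smaller than
$s(o)$, and every string with $\cls\alpha\ge o$ reaches some state that
is at least $\hat s(o)$. The values $t(c)$ and $\hat t(c)$ have the
mirrored meaning for a closing $c$.

\begin{definition}[Layout]\label{def:layout}
Let $N\ge1$, and let integers $s(o),\hat s(o)$ for $o\in O$ and
$t(c),\hat t(c)$ for $c\in C$ be given. Put $s(n+1)=N+1$ and $t(0)=0$.
Call a span $[o,c]$
\[
\text{\emph{solid} if } s(o)\le t(c),\qquad
\text{\emph{covered} if } \hat t(c)\le\hat s(o),\qquad
\text{\emph{doubly covered} if } \hat t(c)<\hat s(o).
\]
The integers form a \emph{layout of size $N$} if the following hold.
\begin{enumerate}[label=(A\arabic*),nosep]
\item For $o<o'$ in $\bar O$, we have $s(o)\le\hat s(o)<s(o')$. For
$c'<c$ in $\bar C$, we have $t(c')<\hat t(c)\le t(c)$.
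\item For $c\in\bar C$ and $o\in\bar O$ with $c<o$, we have
$t(c)+1\le s(o)$. This is an equality if $(c,o)$ is a wall, and it is
strict if $o\ge c+2$. Moreover, $t(1)=1$.
\item Every component of $F$ is solid.
\item If a span $J\ne[1,1]$ is solid, so is every component of $\pre(J)$.
\item If a span $J\ne[1,1]$ is doubly covered, then $\pre(J)$ has exactly
one component, and this component is covered.
\end{enumerate}
\end{definition}

We will prove that the minimum size of a layout equals the minimum number
of states of a WNFA for $\LL$.

\paragraph*{Finding a smallest layout.}
Let $o_1<\dots<o_p$ be the openings and $c_1<\dots<c_q$ the closings.
Form two lists of symbols, called \emph{events}:
\[
S_{o_1},\hat S_{o_1},\dots,S_{o_p},\hat S_{o_p},S_{n+1}
\qquad\text{and}\qquad
T_0,\hat T_{c_1},T_{c_1},\dots,\hat T_{c_q},T_{c_q}.
\]
Events without a hat are \emph{gap events}. A \emph{merge} gives each
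event a real position, so that positions strictly increase along each
list and no gap event shares its position with a hatted event.

For each event $\xi$ of the first list and $\eta$ of the second, we
introduce Boolean variables $\LT(\eta,\xi)$ and $\LE(\eta,\xi)$. They
state that the position of $\eta$ is less than, respectively at most,
that of $\xi$. For a span $J=[o,c]$ we write $\hollow(J)$ for
$\LE(T_c,S_o)$; it will express that $J$ is not solid. Let $\eta^-$ be
the event before $\eta$ and $\xi^+$ the event after $\xi$, when these
exist. We impose the following constraints.
\begin{enumerate}[label=(B\arabic*)]
\item $\LT(\eta,\xi)$ implies $\LE(\eta,\xi)$. In turn, $\LE(\eta,\xi)$
implies $\LT(\eta^-,\xi)$ and $\LT(\eta,\xi^+)$. If exactly one of
$\eta,\xi$ is a gap event, then $\LE(\eta,\xi)$ implies $\LT(\eta,\xi)$.
\item For $c\in\bar C$ and $o\in\bar O$ with $c<o$, the variable
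$\LE(T_c,S_o)$ is true. The variable $\LT(T_c,S_o)$ is false if $(c,o)$
is a wall, and true if $o\ge c+2$.
\item $\hollow(J)$ is false for every component $J$ of $F$.
\item For every span $J\ne[1,1]$ and every component $J'$ of $\pre(J)$,
$\hollow(J')$ implies $\hollow(J)$.
\item Let $J=[o,c]\ne[1,1]$ be a span. If $\pre(J)$ has one component,
then $\LT(\hat T_c,\hat S_o)$ implies
$\LE(\hat T_{\psi(c)},\hat S_{\varphi(o)})$. Otherwise
$\LT(\hat T_c,\hat S_o)$ is false.
\end{enumerate}
Subject to these, we maximize the number of ties between gap events,
\[
Z=\sum_{c\in\bar C}\sum_{o\in\bar O}
\bigl(\LE(T_c,S_o)-\LT(T_c,S_o)\bigr).
\]
Lemma~\ref{lem:encoding} below converts an optimal assignment into a
smallest layout.

\paragraph*{Building the automaton.}
Fix a layout of size $N$. The output $\A$ has states $[N]$ and initial
state $1$. The \emph{range} of a span is $\rng([o,c])=[s(o),t(c)]$. For
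$x\in[N]$, define
\[
\op(x)=\max\{o\in O: s(o)\le x\},\qquad
\cl(x)=\min\{c\in C: t(c)\ge x\},
\]
and $J(x)=[\op(x),\cl(x)]$. State $x$ is final if $J(x)\subseteq F$.

Let $B$ be a block with label $a\ne\#$. A state of $\A$ is
\emph{$a$-ready} if it lies in the range of an $a$-run. For a closing
$c\in B$, let $[b,e]$ be the $a$-run containing $\psi(c)$, and put
\[
h(c)=\max\{\hat t(\psi(c)),\,s(b)\}.
\]
For $y\in\rng(B)$, define
\begin{align*}
\lo(y)&=\max\Bigl(\{s(\varphi(\op(y)))\}\cup
        \{h(c): c\in C\cap B,\ \hat t(c)<y\}\Bigr),\\
\hi(y)&=\min\{t(\psi(\cl(y))),\ \lo(y+1)\},
\end{align*}
where $\lo(y+1)$ is read as $\infty$ if $y$ is last in $\rng(B)$. We
create a transition $(x,a,y)$ for every $a$-ready state
$x\in[\lo(y),\hi(y)]$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{MinWNFA}}\label{alg:main}
\KwIn{a trimmed WDFA $\D$ in Wheeler order}
\KwOut{an equivalent WNFA with the minimum number of states}
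compute $\varphi$, $\psi$, the runs, and the sets $O$ and $C$\;
maximize $Z$ subject to (B1)--(B5) with one minimum cut computation\;
convert the optimal assignment into a layout, of size $N$\;
\ForEach{block $B$ with label $a\ne\#$ and each $y\in\rng(B)$}{
  add $(x,a,y)$ for every $a$-ready $x\in[\lo(y),\hi(y)]$\;
}
\Return{the automaton on $[N]$ with final states
$\{x: J(x)\subseteq F\}$}\;
\end{algorithm}

\section{Analysis: Correctness, Completeness, and Runtime}

Theorem~\ref{thm:main} rests on three facts. Every trimmed WNFA for $\LL$
gives a layout of the same size (Lemma~\ref{lem:complete}). Every layout
gives a WNFA for $\LL$ of the same size (Lemma~\ref{lem:correct}).
Maximizing $Z$ gives a smallest layout (Lemma~\ref{lem:encoding}).

We first state the invariants that hold while the constructed automaton
reads a string. They are proved in Appendix~\ref{app:invariants}.

\begin{lemma}[Invariants]\label{lem:invariants}
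The automaton $\A$ built from any layout is well defined and is a WNFA
with Wheeler order $1<\dots<N$. For every $\alpha\in\Sigma^*$:
\begin{enumerate}[label=(\arabic*),nosep]
\item \textbf{Containment:} if $x\in\A(\alpha)$, then
$\alpha\in\Pref(\LL)$ and $\cls\alpha\in J(x)$.
\item \textbf{Reach:} if $\alpha\in\Pref(\LL)$, then
$\A(\alpha)\ne\emptyset$. Moreover, $r(\alpha)\ge\hat s(o)$ for all
openings $o\le\cls\alpha$, and $\ell(\alpha)\le\hat t(c)$ for all
closings $c\ge\cls\alpha$.
\end{enumerate}
\end{lemma}

\paragraph*{Completeness.}
We show that layouts account for all WNFA. As in the classical approach
of Kameda and Weiner~\cite{KW70}, we describe a nondeterministic state by
a set of deterministic states.

\begin{lemma}[Completeness]\label{lem:complete}
If a trimmed WNFA $\A$ with $N$ states accepts $\LL$, then there is a
layout of size $N$.
\end{lemma}

\begin{proof}
With $\alpha$ ranging over $\Pref(\LL)$, define
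\begin{align*}
s(o)&=\max\{r(\alpha):\cls\alpha<o\}+1, &
\hat s(o)&=\min\{r(\alpha):\cls\alpha\ge o\},\\
t(c)&=\min\{\ell(\alpha):\cls\alpha>c\}-1, &
\hat t(c)&=\max\{\ell(\alpha):\cls\alpha\le c\},
\end{align*}
where $\max\emptyset=0$ and $\min\emptyset=N+1$. These formulas also give
$s(n+1)=N+1$ and $t(0)=0$. By Lemma~\ref{lem:basic}(b), an extremum over
a nonempty set is attained with $\cls\alpha=o-1$ for $s$, with
$\cls\alpha=o$ for $\hat s$, with $\cls\alpha=c+1$ for $t$, and with
$\cls\alpha=c$ for $\hat t$.

For $x\in[N]$, let $K(x)=\{\cls\alpha: x\in\A(\alpha)\}$. This is a
nonempty interval inside one block, by the remark after
Lemma~\ref{lem:basic}. We claim that
\begin{equation}\label{eq:K}
x\ge s(o)\iff\min K(x)\ge o,\qquad
x\le t(c)\iff\max K(x)\le c.
\end{equation}
If $x\ge s(o)$, then no string with $\cls\alpha<o$ reaches $x$. If
$x<s(o)$, choose $\beta$ with $\cls\beta<o$ and $r(\beta)\ge x$, and
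choose $\alpha$ reaching $x$. Either $\cls\alpha<o$, or
$\beta\prec\alpha$. In the latter case
$\ell(\beta)\le\ell(\alpha)\le x$, so $\beta$ reaches $x$. Either way
$\min K(x)<o$. The second equivalence is symmetric.

\emph{(A1).} Clearly $s(1)=1\le\hat s(1)$. For an opening $o>1$, take any
$\alpha,\beta$ with $\cls\alpha=o-1$ and $\cls\beta=o$. Their last
letters differ, or $\beta$ has a continuation that $\alpha$ lacks. So
$r(\alpha)<r(\beta)$ by Lemma~\ref{lem:basic}(b,c), and hence
$s(o)\le\hat s(o)$. For $o<o'$, any $\beta$ with $\cls\beta=o$ gives
$\hat s(o)\le r(\beta)<s(o')$. Closings are symmetric.

\emph{(A2).} Let $c<o$. If $s(o)\le t(c)$, then~\eqref{eq:K} applied to
$x=s(o)$ gives $\min K(x)\ge o>c\ge\max K(x)$, which is impossible. Thus
$t(c)+1\le s(o)$. Equality is immediate at the walls $(0,1)$ and
$(n,n+1)$. At any other wall, $r(\alpha)<\ell(\beta)$ whenever
$\cls\alpha\le c<\cls\beta$, so $s(o)\le t(c)+1$. In particular,
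$t(1)=s(2)-1=r(\epsilon)=1$. If $o\ge c+2$, a string with
$\cls\alpha=c+1$ gives $t(c)<\ell(\alpha)\le r(\alpha)<s(o)$.

\emph{(A3).} Let $J$ be a component of $F$, and take $\alpha$ with
$\cls\alpha\in J$. Some $x\in\A(\alpha)$ is final, so $K(x)\subseteq F$.
Since $K(x)$ is an interval inside one block and contains $\cls\alpha$,
we have $K(x)\subseteq J$. By~\eqref{eq:K}, $J$ is solid.

\emph{(A4).} Let $J=[o,c]$ be solid with label $a$, let $J'$ be a
component of $\pre(J)$, and take $\alpha$ with $\cls\alpha\in J'$. Then
$r(\alpha a)\ge\hat s(o)\ge s(o)$ and
$\ell(\alpha a)\le\hat t(c)\le t(c)$. So the interval $\A(\alpha a)$
contains some $y\in[s(o),t(c)]$, and $K(y)\subseteq J$ by~\eqref{eq:K}.
Let $x\in\A(\alpha)$ be a predecessor of $y$. Then
$\cls\alpha\in K(x)\subseteq\pre(J)$. As before, $K(x)\subseteq J'$, and
$J'$ is solid.

\emph{(A5).} Let $J=[o,c]$ be doubly covered with label $a$. Every
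$\beta$ with $\cls\beta\in J$ satisfies
$\ell(\beta)\le\hat t(c)<\hat s(o)\le r(\beta)$, and so reaches both
$\hat t(c)$ and $\hat s(o)$. Let $x$ be the largest predecessor of
$\hat t(c)$. By Lemma~\ref{lem:basic}(d), \emph{every} $\alpha$ with
$\cls\alpha\in\pre(J)$ reaches $x$. Hence
$[\varphi(o),\psi(c)]\subseteq K(x)$. Since $x$ has an $a$-transition and
$\A$ is trimmed, all states in $K(x)$ have $a$-transitions in $\D$.
By~\eqref{eq:pre}, $\pre(J)=[\varphi(o),\psi(c)]$, and this is a single
component. Finally, $\hat s(\varphi(o))$ and $\hat t(\psi(c))$ are
attained by strings with $\cls\alpha\in\pre(J)$. These strings reach $x$,
so $\hat t(\psi(c))\le x\le\hat s(\varphi(o))$.
\end{proof}

\paragraph*{Correctness.}
The invariants give the converse of Lemma~\ref{lem:complete}.

\begin{lemma}[Correctness]\label{lem:correct}
The WNFA built from any layout accepts $\LL$.
\end{lemma}

\begin{proof}
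If $\alpha$ reaches a final state $x$, then
$\cls\alpha\in J(x)\subseteq F$ by Invariant~(1), so $\alpha\in\LL$.
Conversely, let $\alpha\in\LL$, and let $[o,c]$ be the component of $F$
containing $\cls\alpha$. It is solid by (A3). By Invariant~(2) and (A1),
$r(\alpha)\ge s(o)$ and $\ell(\alpha)\le t(c)$. So the interval
$\A(\alpha)$ contains some $x\in[s(o),t(c)]$. Then $\op(x)\ge o$ and
$\cl(x)\le c$, so $x$ is final.
\end{proof}

\begin{lemma}\label{lem:encoding}
A layout of size $N$ yields an assignment satisfying (B1)--(B5) with
$Z\ge p+q+1-N$. Conversely, a satisfying assignment yields a layout of
size $p+q+1-Z$ in $O(n^2)$ time.
\end{lemma}

\begin{proof}
There are $p+q+2$ gap events. In a merge with $Z$ ties between them, they
occupy exactly $p+q+2-Z$ positions.

Given a layout, place $S_o$ at $s(o)-\frac12$, $T_c$ at $t(c)+\frac12$,
$\hat S_o$ at $\hat s(o)$, and $\hat T_c$ at $\hat t(c)$. By (A1) this is
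a merge, so its comparisons satisfy (B1). A span is hollow exactly when
it is not solid, so (B2)--(B5) follow from (A2)--(A5). All gap events lie
among the $N+1$ positions $\frac12,\dots,N+\frac12$, which gives the
bound on $Z$.

Conversely, take a satisfying assignment. Let $\eta_1,\eta_2,\dots$ be
the second list. Place $\eta_j$ at $2j-1$, and place each $\xi$ of the
first list at
\[
z(\xi)=\sum_j\bigl(\LE(\eta_j,\xi)+\LT(\eta_j,\xi)\bigr).
\]
By (B1), the sequence
$\LE(\eta_1,\xi),\LT(\eta_1,\xi),\LE(\eta_2,\xi),\dots$ is nonincreasing.
Thus $\LE(\eta_j,\xi)$ holds iff $z(\xi)\ge2j-1$, and $\LT(\eta_j,\xi)$
holds iff $z(\xi)\ge2j$. Also by (B1), $z(\xi^+)\ge z(\xi)$, and the
inequality is strict if $z(\xi)$ is odd. After slightly separating events
that share an even position, we have a merge whose comparisons are the
given assignment.

Let $\theta_0<\dots<\theta_N$ be the positions of the gap events, so that
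$N=p+q+1-Z$. By (B2), $T_0$ and $S_1$ lie at $\theta_0$, and $T_n$ and
$S_{n+1}$ lie at $\theta_N$. Put $s(o)=k+1$ if $S_o$ lies at $\theta_k$,
and $t(c)=k$ if $T_c$ lies at $\theta_k$. A hatted event between
$\theta_{k-1}$ and $\theta_k$ gets the value $k$.

Condition (A1) follows from the order of the two lists. Comparisons
between gap events are preserved exactly, which gives (A3), (A4), and the
relations between $t(c)+1$ and $s(o)$ in (A2). The second gap events of
the two lists, $S_2$ and $T_1$, are tied because $(1,2)$ is a wall, so
$t(1)=1$. Finally, the values of hatted events are a nondecreasing
function of their positions. Hence $\hat t(c)<\hat s(o)$ implies
$\LT(\hat T_c,\hat S_o)$, and $\LE(\hat T_c,\hat S_o)$ implies
$\hat t(c)\le\hat s(o)$. So (B5) gives (A5).
\end{proof}

The constraints are satisfiable, because Lemma~\ref{lem:complete} applies
to $\D$ itself. Lemmas~\ref{lem:invariants}--\ref{lem:encoding} therefore
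show that Algorithm~\ref{alg:main} returns a WNFA for $\LL$ with the
minimum number of states.

\paragraph*{Runtime.}
Since every state has a single label, $m\le n^2$. The maps $\varphi,\psi$
and all runs are computed by scanning the sorted transitions.

\subparagraph*{Computing $O$ and $C$.}
We use a one-sided version of the propagation along neighboring states
in~\cite{ACP22}. Call $i$ a \emph{seed} if it is first in its block, or
if $i\in F$ and $i-1\notin F$, or if $i$ has an outgoing letter that
$i-1$ lacks. Seeds are openings, and by Lemma~\ref{lem:spans} so is every
state obtained from a seed by iterating $\varphi$.

Conversely, let $i$ be an opening that is not a seed. A shortest string
in $\LL_i\setminus\LL_{i-1}$ has the form $a\gamma$, and both $i-1$ and
$i$ have $a$-transitions. Their targets differ, so
by~\eqref{eq:adjacent} they are $k-1$ and $k$ for some $k$. Then
$\varphi(k)=i$ and $\gamma\in\LL_k\setminus\LL_{k-1}$. By induction on
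the length of this shortest string, $i$ is obtained from a seed. A graph
search thus finds $O$ in $O(n+m)$ time, and $C$ is symmetric.

\subparagraph*{Generating the constraints.}
There are $O(n^2)$ variables, and $O(n^2)$ constraints apart from (B4).
We generate (B4) in full when $J$ is a block, which gives at most $m$
implications. For any other span, we generate it only for the first and
the last component of $\pre(J)$. By~\eqref{eq:pre}, these are obtained in
constant time by clipping the runs that contain $\varphi(o)$ and
$\psi(c)$.

The omitted implications are redundant. For a block $[b,e]$, the variable
$\LT(T_{b-1},S_b)$ is false by (B2), so the block is not hollow by (B1).
Hence no run is hollow, and every omitted component is a run.

\subparagraph*{The minimum cut.}
Every constraint fixes a variable or is an implication between two
unnegated variables. We apply Picard's reduction~\cite{Pic76}. Create a
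vertex for each variable, a source, and a sink. An implication becomes an
arc of infinite capacity from its premise to its conclusion. Add infinite
arcs from the source to the variables fixed to true, and from those fixed
to false to the sink. Add unit arcs from the source to every
$\LE(T_c,S_o)$, and from every $\LT(T_c,S_o)$ to the sink.

Reading the source side as ``true'', the finite cuts are exactly the
satisfying assignments, and their capacity is $(p+1)(q+1)-Z$. Infinity
can be replaced by $2(n+2)^2$. A maximum flow, and hence a minimum cut,
in a network with $M$ arcs and polynomially bounded integer capacities
can be computed deterministically in $M^{1+o(1)}$ time~\cite{BCK23}. Here
$M=O(n^2)$.

\subparagraph*{Writing the output.}
The optimal size satisfies $N\le n$. For each output state, its span, its
finality, its bounds $\lo$ and $\hi$, and its incoming transitions are
found in $O(n)$ time. This completes the proof of
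Theorem~\ref{thm:main}.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:inputs}]
(i) A WNFA with $n$ states and $m\le n^2$ transitions can be determinized
without its order in $O(n+m\log n+|\D|)$ time, where $|\D|$ is the size
of the resulting WDFA~\cite[Theorem~1]{BGPT26}. This WDFA has fewer than
$2n$ states~\cite{ADPP20}, and we apply Theorem~\ref{thm:main} to it.

(ii) The algorithm of~\cite[Theorem~1]{BCPP26} builds the minimum WDFA in
$O(m\log m)$ time, where $m$ is its number of transitions. This WDFA has
fewer than $2N$ states, so $m<4N^2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Minimizing Transitions}

We now prove Theorem~\ref{thm:hard}. For membership in NP, we may assume
that $K$ is smaller than the number of transitions of the input. We guess
a trimmed WNFA together with its order, determinize it in polynomial
time~\cite{ADPP20}, and test equivalence.

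For hardness, say that two strings \emph{meet} in a WNFA $\A$ if they
reach a common state.

\begin{lemma}\label{lem:meet}
Let $\alpha a\prec\beta a\prec\gamma a$ be prefixes of strings accepted
by $\A$, and suppose that $\alpha a$ and $\gamma a$ meet.
\begin{enumerate}[label=(\alph*),nosep]
\item $\A(\beta a)\subseteq\A(\alpha a)\cup\A(\gamma a)$.
\item If $\beta a$ has a continuation that $\alpha a$ lacks, then $\beta$
and $\gamma$ meet. If $\beta a$ has a continuation that $\gamma a$ lacks,
then $\alpha$ and $\beta$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a,b), the union in (a) is the interval
$[\ell(\alpha a),r(\gamma a)]$, which contains $\A(\beta a)$. For (b),
let $x$ be reached by $\alpha a$ and $\gamma a$, and hence by $\beta a$.
In the first case, Lemma~\ref{lem:basic}(b,c) gives
$x\le r(\alpha a)<r(\beta a)\le r(\gamma a)$. So $\beta a$ and $\gamma a$
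both reach $x$ and $x+1$, and Lemma~\ref{lem:basic}(d) applies. The
second case is symmetric.
\end{proof}

\paragraph*{The reduction.}
We reduce from \textsc{Vertex Cover}. Let $G=([\nu],E)$ be a graph whose
smallest vertex cover has size $\tau$, and put $M=30(\nu+|E|)$. All
typewriter symbols below are distinct letters. We require
$\mathtt x_0\prec\dots\prec\mathtt x_{4\nu}$, and the rest of the order
is arbitrary. Let $\pi_j=\mathtt x_j\mathtt g\mathtt h$ and
$U_v=\{4v-3,4v-2,4v-1\}$.

For each vertex $v$, the language $\LL_G$ contains the strings
\[
\pi_{4v-4+i}\,\mathtt d_{v,1}\cdots\mathtt d_{v,M}\,\mathtt y_j
\qquad(i\in[3],\ j\in\{i,i+1\}).
\]
Each edge $uv$, with $u<v$, has two letters of its own, written
$\mathtt e$ and $\mathtt f$. For this edge, $\LL_G$ contains
\begin{align*}
&\pi_j\,\mathtt e\,\mathtt z_1\quad(j\in U_u), &&
 \pi_j\,\mathtt e\,\mathtt z_2\quad(j\in U_v),\\
&\pi_j\,\mathtt e\mathtt f\,\mathtt z_1\quad(j\in U_u\cup\{4u\}), &&
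 \pi_j\,\mathtt e\mathtt f\,\mathtt z_2\quad(j\in\{4u\}\cup U_v),
\end{align*}
and $\pi_j\,\mathtt e\mathtt f\,\mathtt w_k$ for all $k\in[M]$ and
$j\in\{0,4u,4\nu\}\cup U_u\cup U_v$.

The trie of $\LL_G$, sorted co-lexicographically, is a WDFA of polynomial
size. Let $m^*$ be the minimum number of transitions of a WNFA for
$\LL_G$. We prove that
\begin{equation}\label{eq:vc}
M(3\nu+2|E|+\tau)\le m^*<M(3\nu+2|E|+\tau+1).
\end{equation}
Then $\tau\le\kappa$ if and only if $m^*<M(3\nu+2|E|+\kappa+1)$, which
proves Theorem~\ref{thm:hard}.

\paragraph*{Lower bound.}
Fix a WNFA $\A$ for $\LL_G$. Call $v$ \emph{active} if $\pi_{4v-3}$ and
$\pi_{4v-1}$ meet.

Fix a vertex $v$ and $k\in[M]$. Put
$\alpha_i=\pi_{4v-4+i}\mathtt d_{v,1}\cdots\mathtt d_{v,k}$. For
$j\in\{i,i+1\}$, let $q_{ij}\in\A(\alpha_i)$ be a state from which
$\mathtt d_{v,k+1}\cdots\mathtt d_{v,M}\mathtt y_j$ is accepted. Among
$\alpha_1,\alpha_2,\alpha_3$, only $\alpha_1$ reaches $q_{11}$ and only
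$\alpha_3$ reaches $q_{34}$. So $q_{11},q_{22},q_{34}$ are distinct, and
$q_{23}\notin\{q_{11},q_{34}\}$. Suppose that $v$ is active. Applying
Lemma~\ref{lem:meet}(a) to the strings $\pi_j$ with $j\in U_v$, and then
reading the letters $\mathtt d_{v,1},\dots,\mathtt d_{v,k}$, gives
$\A(\alpha_2)\subseteq\A(\alpha_1)\cup\A(\alpha_3)$. Since
$q_{22}\notin\A(\alpha_3)$ and $q_{23}\notin\A(\alpha_1)$, we get
$q_{22}\ne q_{23}$. Thus $\mathtt d_{v,k}$ labels at least three
transitions, and at least four if $v$ is active.

Now fix an edge $uv$ and $k\in[M]$, and put
$\beta_j=\pi_j\mathtt e\mathtt f$. Each of
$\beta_0,\beta_{4u},\beta_{4\nu}$ reaches a state with a
$\mathtt w_k$-transition. The strings $\beta_0$ and $\beta_{4\nu}$ do not
meet, by Lemma~\ref{lem:meet}(a), because neither has the continuation
$\mathtt z_1$ of $\beta_{4u}$. So $\mathtt w_k$ labels at least two
transitions. If it labels exactly two, then $\beta_{4u}$ meets $\beta_0$
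or $\beta_{4\nu}$.

Suppose that it meets $\beta_0$. We apply Lemma~\ref{lem:meet}(b) twice,
both times with the continuation $\mathtt z_1$. Applied to
$\beta_0\prec\beta_{4u-3}\prec\beta_{4u}$, it shows that
$\pi_{4u-3}\mathtt e$ and $\pi_{4u}\mathtt e$ meet. Applied to
$\pi_{4u-3}\mathtt e\prec\pi_{4u-1}\mathtt e\prec\pi_{4u}\mathtt e$, it
then shows that $u$ is active. If $\beta_{4u}$ meets $\beta_{4\nu}$, the
mirrored argument with $\mathtt z_2$ shows that $v$ is active. So
$\mathtt w_k$ labels at least three transitions leaving states with label
$\mathtt f$ if neither endpoint is active, and at least two in any case.
Here and above we count only the $\mathtt w_k$-transitions that leave
states with the label $\mathtt f$ of this edge, so different edges
contribute different transitions.

The active vertices, together with one endpoint of each edge without an
active endpoint, form a vertex cover. Summing over $k$ gives the lower
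bound in~\eqref{eq:vc}.

\paragraph*{Upper bound.}
Let $V'$ be a vertex cover of size $\tau$. We describe the states label
by label, in their order. Each state is named by the set of indices $j$
such that a string starting with $\mathtt x_j$ reaches it. Within $U_v$,
we abbreviate the three indices as $1,2,3$.
\begin{itemize}
\item Each $\mathtt x_j$ labels one state, entered from the initial
state. Each of $\mathtt y_i,\mathtt z_i,\mathtt w_k$ labels one state,
and these are the final states.
\item For label $\mathtt g$, each $U_v$ with $v\in V'$ gets the states
$\{1\},\{1,2\},\{2,3\},\{3\}$. Every other index gets a singleton. States
are ordered by their indices, and each is entered from the
$\mathtt x_j$-states of its elements.
\item For label $\mathtt h$, each $\mathtt g$-state enters a copy of
itself. For $v\in V'$, we also put a state $U_v$ between the copies of
$\{1,2\}$ and $\{2,3\}$. It is entered from those two $\mathtt g$-states.
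\item For $v\notin V'$, three parallel paths spelling
$\mathtt d_{v,1}\cdots\mathtt d_{v,M}$ leave the $\mathtt h$-states
$\{1\},\{2\},\{3\}$. The $i$-th path continues with $\mathtt y_i$ and
$\mathtt y_{i+1}$. For $v\in V'$, four such paths leave
$\{1\},\{1,2\},\{2,3\},\{3\}$, and the $i$-th continues with
$\mathtt y_i$.
\item Let $uv$ be an edge with $u\in V'$; otherwise $v\in V'$ and we use
the mirror image. There are six $\mathtt e$-states,
\[
\{0\},\quad U_u,\quad U_u\cup\{4u\},\quad\{4u\},\quad U_v,\quad\{4\nu\}.
\]
The third is entered from the $\mathtt h$-states $U_u$ and $\{4u\}$. Each
of the others is entered from the $\mathtt h$-state of the same name,
except that $U_v$ is entered from three singletons if $v\notin V'$. The
second has a $\mathtt z_1$-transition and the fifth a
$\mathtt z_2$-transition.

There are four $\mathtt f$-states. They are entered from the
$\mathtt e$-states in positions $\{1,3\}$, $\{3\}$, $\{4,5\}$, and
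$\{5,6\}$ of the list above. The second has a $\mathtt z_1$-transition
and the third a $\mathtt z_2$-transition. The first and the last have a
$\mathtt w_k$-transition for every $k$.
\end{itemize}
For consecutive states with the same label, no predecessor of the first
exceeds a predecessor of the second. So this is a WNFA, and the names of
the states show that it accepts $\LL_G$. Exactly $M(3\nu+\tau+2|E|)$
transitions carry letters $\mathtt d_{v,k}$ or $\mathtt w_k$. The letters
$\mathtt x_j,\mathtt g,\mathtt h,\mathtt y_i$ account for at most
$24\nu+3$ further transitions, and each edge for at most $20$. These
total less than $M$, which proves~\eqref{eq:vc}.\hfill$\square$

\medskip
Two questions remain open. We do not know whether a state-minimum WNFA
can be found in time near-linear in the number of input transitions, nor
whether Theorem~\ref{thm:hard} holds over a fixed alphabet.

\appendix
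\section{Proof of Lemma~\ref{lem:invariants}}\label{app:invariants}

Fix a layout of size $N$. We first show that the construction yields a
WNFA, and then prove the two invariants by induction on $|\alpha|$.

\paragraph*{Spans and ranges.}
By (A1), the four maps $s,\hat s,t,\hat t$ are strictly increasing. By
(A2), $s(1)=1$ and $t(n)=N$. So $\op$ and $\cl$ are defined on all of
$[N]$, and
\begin{equation}\label{eq:galois}
\op(x)\ge o\iff x\ge s(o),\qquad \cl(x)\le c\iff x\le t(c).
\end{equation}
Condition (A1) also gives $\op(\hat s(o))=o$ and $\cl(\hat t(c))=c$.

By the equalities at the walls, the ranges of the blocks are nonempty and
partition $[N]$ in order. The first of them is $\{1\}$. A span that
shares an end with its block $[b,e]$ is solid, because
$s(b)=t(b-1)+1\le t(c)$ and $s(o)\le s(e+1)-1=t(e)$ for all closings $c$
and openings $o$ of the block.

For every $x$, we have $s(\op(x))\le x\le t(\cl(x))$, so
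$\op(x)\le\cl(x)$ by (A2). If $x\in\rng(B)$ for a block $B$,
then~\eqref{eq:galois} shows that $J(x)$ is a solid span inside $B$.

\paragraph*{The functions $g$ and $h$.}
Fix a block $B$ with label $a\ne\#$. By (A4), all $a$-runs are solid. For
an opening $o\in B$, let $[b,e]$ be the $a$-run containing $\varphi(o)$,
and define the mirror image of $h$:
\[
g(o)=\min\{\hat s(\varphi(o)),\,t(e)\}.
\]
The span $[\varphi(o),e]$ is a component of $\pre([o,\max B])$, so it is
solid by (A4). Hence $s(b)\le s(\varphi(o))\le g(o)\le t(e)$. Together
with the mirrored argument, this shows that for all openings $o\in B$ and
closings $c\in B$,
\begin{equation}\label{eq:gh}
s(\varphi(o))\le g(o),\qquad h(c)\le t(\psi(c)),\qquad
\text{and these four states are $a$-ready.}
\end{equation}
We also claim that
\begin{equation}\label{eq:nocross}
\hat t(c)<\hat s(o)\ \Longrightarrow\ h(c)\le g(o).
\end{equation}
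If $c<o$, then $\psi(c)<\varphi(o)$. By (A2) and~\eqref{eq:gh}, we get
$h(c)\le t(\psi(c))<s(\varphi(o))\le g(o)$. If $o\le c$, then $[o,c]$ is
doubly covered. By (A5), $\varphi(o)$ and $\psi(c)$ lie in the same
$a$-run $[b,e]$, and $\hat t(\psi(c))\le\hat s(\varphi(o))$. Moreover,
$\hat t(\psi(c))\le t(e)$ and $s(b)\le\hat s(\varphi(o))$ by (A1), and
$s(b)\le t(e)$ because the run is solid. These four inequalities give
$h(c)\le g(o)$.

\paragraph*{The Wheeler axioms.}
Let $y\in\rng(B)$. We show that $\lo(y)\le t(\psi(\cl(y)))$. Since $J(y)$
is solid, so is the first component of $\pre(J(y))$. This component
starts at $\varphi(\op(y))$ and ends at or before $\psi(\cl(y))$. Hence
$s(\varphi(\op(y)))\le t(\psi(\cl(y)))$. A closing $c\in B$ with
$\hat t(c)<y$ satisfies $c=\cl(\hat t(c))\le\cl(y)$. Hence
$h(c)\le t(\psi(\cl(y)))$ by~\eqref{eq:gh}.

The function $\lo$ is nondecreasing on $\rng(B)$, so
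\[
\lo(y)\le\hi(y)\le\lo(y+1).
\]
By~\eqref{eq:gh}, $\lo(y)$ is $a$-ready. Thus every $y\ne1$ has an
incoming transition, while state $1$ has none. The displayed inequalities
give W2, and the order of the ranges of the blocks gives W1. So $\A$ is a
WNFA. In particular, every set $\A(\alpha)$ is an interval, by
Lemma~\ref{lem:basic}(a).

\paragraph*{Initialization.}
We have $\A(\epsilon)=\{1\}$, $\cls\epsilon=1$, and $J(1)=[1,1]$.
Moreover, $\hat s(1)<s(2)=t(1)+1=2$, and $\hat t(c)\ge1$ for all closings
$c$. So both invariants hold for $\epsilon$.

\paragraph*{Maintenance.}
Assume that both invariants hold for $\alpha$, and let $a$ be a letter.
If no state of $\D$ has label $a$, both invariants are vacuous for
$\alpha a$. Otherwise, let $B$ be the block with label $a$.

\subparagraph*{Invariant (1).}
Let $(x,a,y)$ be a transition with $x\in\A(\alpha)$. Then
$\alpha\in\Pref(\LL)$ and $\cls\alpha\in J(x)$. Since $x$ is $a$-ready,
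$J(x)$ lies in an $a$-run by~\eqref{eq:galois}. So
$\alpha a\in\Pref(\LL)$. By the definition of $\lo$ and $\hi$, we have
$s(\varphi(\op(y)))\le x\le t(\psi(\cl(y)))$. Hence
$\cls\alpha\in[\varphi(\op(y)),\psi(\cl(y))]$ by~\eqref{eq:galois}, and
$\cls{\alpha a}\in J(y)$ by~\eqref{eq:pre}.

\subparagraph*{Invariant (2).}
Let $\alpha a\in\Pref(\LL)$, and put $i=\cls\alpha$ and
$k=\cls{\alpha a}\in B$. Let $[b,e]$ be the $a$-run containing $i$, and
define
\[
x_1=\max\{\ell(\alpha),s(b)\},\qquad x_2=\min\{r(\alpha),t(e)\}.
\]
The run is solid, and Invariant~(2) for $\alpha$ gives
$r(\alpha)\ge s(b)$ and $\ell(\alpha)\le t(e)$. So $[x_1,x_2]$ is a
nonempty interval of $a$-ready states contained in $\A(\alpha)$.
Consequently, for $y\in\rng(B)$,
\begin{equation}\label{eq:hit}
\lo(y)\le x_2\ \text{ and }\ \hi(y)\ge x_1
\quad\Longrightarrow\quad y\in\A(\alpha a).
\end{equation}
For openings $o\in B$ and closings $c\in B$, we have three bounds.
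\begin{enumerate}[label=(\roman*)]
\item \emph{If $o\le k$, then $g(o)\le x_2$.} Indeed, $\varphi(o)\le i$.
So $\hat s(\varphi(o))\le r(\alpha)$ by Invariant~(2), and the $a$-run
containing $\varphi(o)$ ends at or before $e$.
\item \emph{If $c\ge k$, then $h(c)\ge x_1$.} This is the mirror image
of (i).
\item \emph{If $c<k$, then $h(c)<x_2$.} Indeed,
$\psi(c)<i\le\cl(x_2)$ by Invariant~(1). So $h(c)\le t(\psi(c))<x_2$
by~\eqref{eq:gh} and~\eqref{eq:galois}.
\end{enumerate}
Let $o^*$ be the largest opening that is at most $k$, and let $c^*$ be
the smallest closing that is at least $k$. Both lie in $B$. Since
$\hat s$ and $\hat t$ are increasing, it suffices to show that
$\A(\alpha a)$ contains a state that is at least $\hat s(o^*)$ and a
state that is at most $\hat t(c^*)$.

We first exhibit two states whose value of $\lo$ is at most $x_2$. One is
$\hat s(o^*)$. Since $\op(\hat s(o^*))=o^*$, statements \eqref{eq:gh},
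\eqref{eq:nocross}, and (i) give $\lo(\hat s(o^*))\le g(o^*)\le x_2$.

For the other, let $c^-$ be the largest element of $\bar C$ below $k$,
let $o^+$ be the smallest element of $\bar O$ above $k$, and put
$y_0=t(c^-)+1$. Since $o^+\ge c^-+2$, condition (A2) gives $y_0<s(o^+)$.
So $\op(y_0)\le k\le\cl(y_0)$, and $y_0\in\rng(B)$. By~\eqref{eq:gh} and
(i), $s(\varphi(\op(y_0)))\le x_2$. A closing $c\in B$ with
$\hat t(c)<y_0$ satisfies $c\le c^-<k$ by (A1), so $h(c)<x_2$ by (iii).
Therefore $\lo(y_0)\le x_2$.

Now let $y$ be the largest state of $\rng(B)$ with $\lo(y)\le x_2$. Then
$y\ge\hat s(o^*)$ and $y\ge y_0$. The latter gives $\cl(y)\ge k$, so
$t(\psi(\cl(y)))\ge h(\cl(y))\ge x_1$ by~\eqref{eq:gh} and (ii). By
maximality, $\lo(y+1)>x_2\ge x_1$. Hence $\hi(y)\ge x_1$, and
$y\in\A(\alpha a)$ by~\eqref{eq:hit}.

If $y\le\hat t(c^*)$, we are done. Otherwise put $y'=\hat t(c^*)<y$. Then
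$y'\in\rng(B)$ and $\lo(y')\le\lo(y)\le x_2$. Since $\cl(y')=c^*$, we
have $t(\psi(\cl(y')))\ge h(c^*)$ by~\eqref{eq:gh}. Since
$\hat t(c^*)<y'+1$, we have $\lo(y'+1)\ge h(c^*)$. So
$\hi(y')\ge h(c^*)\ge x_1$ by (ii), and $y'\in\A(\alpha a)$
by~\eqref{eq:hit}. This proves Invariant~(2) for
$\alpha a$.\hfill$\square$

\end{document}
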